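# A Causal and Convergent Iterative Perturbation Scheme for Multiband Models at Arbitrary Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a zero temperature interpolating self energy for impurity models with any number of orbitals, any two-body interaction and any filling. We prove that it is causal, that it is exact to second order in the interaction and in the atomic limit, and that its Friedel condition always has a solution. It is the first member of a sequence whose level $L$ keeps these properties, obeys $2L+5$ spectral sum rules, and converges to the exact solution.

## I. Introduction

The spectra of doped transition metal oxides combine narrow quasiparticle bands with atomic multiplets shaped by Hund's coupling and crystal fields. Dynamical mean field theory reduces their calculation to a multiorbital impurity model, which has to be solved many times.

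Iterative perturbation theory (IPT) [1] does this quickly and on the real axis. Building on Ref. [2], Kajueter and Kotliar [3] extended it to a single band at arbitrary filling. Their self energy $Un+A\Sigma^{(2)}/(1-B\Sigma^{(2)})$ is fitted to weak coupling, the atomic limit, three spectral moments and the Friedel sum rule. Later single band schemes added a fourth moment [4], second order in the hybridization amplitude [5], or a constraint on the double occupancy [6].

For several bands each extension gives something up. The schemes of Refs. [7,8] treat special interactions, and those in current use [9,10] fit only an approximate atomic limit. A frequency dependent $B$ restores that limit [11], but does not guarantee causality. Moment quadrature loses its sum rules when second order damping is added [12]. Expansions around a small diagonalized bath [13] are systematic, but enforce neither causality nor the Friedel rule. Rigorous work has established the existence of solutions for unmodified IPT at positive temperature [14], and polynomial time algorithms for energies and thermal averages [15]. To our knowledge, no scheme meets all the conditions of Ref. [3] causally for a general interaction, and no form of IPT has an error bound or a proof that its Friedel condition can be solved.

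This paper supplies such a scheme, with proofs. We borrow two tools: Mori's operator scalar product and the continued fractions built on it [16], and the variational space of Gutzwiller, embedding and natural orbital methods [17].

We write the impurity model as a chain of layers $c_0=f,c_1,c_2,\dots$, each containing $N$ spin orbitals:
$$
H=H_{\rm at}+\sum_{l\ge0}T_l+\sum_{l\ge1}c_l^\dagger E_lc_l,\qquad H_{\rm at}=f^\dagger\epsilon f+UW,\qquad T_l=c_{l+1}^\dagger V_lc_l+{\rm h.c.}\tag{1}
$$
Here $W\ne0$ is any number conserving two-body interaction on the impurity. We assume that the hybridization matrix $\Delta(z)$ has its spectrum in $[-D,D]$. Near the Fermi level $\omega=0$, its spectral density $\Gamma(\omega)/\pi$ is assumed positive definite and Hölder continuous with exponent $\gamma\in(0,1)$. The Lanczos matrices $V_l$ are then invertible, and $\|T_l\|\le ND$ for $l\ge1$. We put $v=\|T_0\|$.

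Section II derives the scheme and its limits. Section III specializes it to the Hubbard model and bounds its error, and Section IV discusses what remains open.

## II. Derivation of the scheme for the multiorbital impurity model

**Static correlations.** Let $H^0$ be (1) with $H_{\rm at}$ replaced by $f^\dagger\tilde\epsilon f$. The Hermitian matrix $\tilde\epsilon$ is arbitrary until we discuss weak coupling. Write $h$ for the one-particle Hamiltonian, $P_\pm$ for its projectors on positive and negative energies, $\Psi_0$ for the Fermi sea, and $G_0=(z-\tilde\epsilon-\Delta)^{-1}$. The spectral density $\rho_0$ of $G_0$ is positive definite and Hölder continuous near zero. We work in the Fock space of excitations of $\Psi_0$ and fix the constant in $H^0$ and $H$ by $H^0\Psi_0=0$.

Let $\mathcal A_l$ be the algebra generated by layers $0,\dots,l$. Fix a level $L\ge0$ and take the trial space $\mathcal T=\mathcal A_L\Psi_0$.

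An orbital supported on finitely many layers is a polynomial in $h$ applied to the impurity orbitals. A nonzero polynomial cannot vanish on an interval, so neither $P_+$ nor $P_-$ annihilates such an orbital. Its occupation therefore lies strictly between 0 and 1, and $\Psi_0$ has full Schmidt rank on layers $0,\dots,L$. It follows that $\mathcal T$ is the Fock space of the $2N(L+1)$ particle and hole modes obtained by applying $P_\pm$ to these layers.

Let $\langle\cdot\rangle$ be the uniform mixture of the lowest eigenvectors of $H$ compressed to $\mathcal T$. Every $X\in\mathcal A_L$ commutes with the projector on $\mathcal T$, so
$$
\langle[H,X]\rangle=0,\qquad\langle X^\dagger[H,X]\rangle\ge0\qquad(X\in\mathcal A_L).\tag{2}
$$

On operators that add one particle, define
$$
(a|b)=\langle\{a^\dagger,b\}\rangle,\qquad \mathcal La=[H,a].
$$
Let $\mathcal V$ be the space of linear creation operators, and let $Q$ project on its orthogonal complement. Let $\mathcal Y$ be the span of $\mathcal V$ and the elements of $\mathcal A_L$ that add one particle, and put $\mathcal X=\mathcal Y+\mathcal L\mathcal Y$. For $a,b\in\mathcal Y$ we have $\{a^\dagger,b\}\in\mathcal A_L$. Hence (2) gives
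$$
(a|\mathcal Lb)=(\mathcal La|b)\qquad(a,b\in\mathcal Y).\tag{3}
$$

If the scalar product is degenerate on $\mathcal X$, we admix the normalized trace on $\mathcal T$ with an arbitrarily small weight $\kappa$. This state is Gaussian, and it too gives every finitely supported orbital an occupation strictly between 0 and 1. The admixture therefore removes the degeneracy, and it preserves (3). We omit terms that vanish with $\kappa$ from the estimates below.

**The ansatz.** Define $(\cdot|\cdot)_0$, $Q_0$ and $\mathcal L_0$ in the same way from $\Psi_0$ and $H^0$. The normal ordered operators of degrees $3,5,\dots,2N(L+1)-1$ span a Hilbert space $\mathcal H$, on which $\mathcal L_0$ is bounded and self-adjoint. Put $\mathcal H_0=Q_0\mathcal Y$, and let $\mathcal H_1,\mathcal H_2$ be the next two block Lanczos layers of $\mathcal L_0$. Since $\mathcal L-\mathcal L_0$ preserves $\mathcal Y$, we have $\mathcal H_0\oplus\mathcal H_1=Q_0\mathcal X$.

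Let $F(z)$ be the compression of $(z-\mathcal L_0)^{-1}$ to the finite dimensional space $\mathcal E=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$. This matrix takes the place of $\Sigma^{(2)}$. By Wick's theorem, its spectral density consists of convolutions of three or more free densities, all supported on the same half line. Near zero the density is thus Hölder continuous and $O(\omega^2)$. Consequently $F(0)$ is Hermitian, and $F'(iy)$ is bounded and tends to a negative definite matrix as $y\to0$.

Next we identify the two operator spaces. Choose a basis of $\mathcal Y$ modulo $\mathcal V$ and extend it to a basis of $\mathcal X$ modulo $\mathcal V$. To respect symmetries, take it orthonormal and orthogonal to $\mathcal V$ in the trace scalar product. Apply $Q$, orthonormalize the first group symmetrically, project it out of the second group, and orthonormalize that group too. Repeat this with $Q_0$ and $(\cdot|\cdot)_0$. Matching the two bases gives a unitary map $J:Q\mathcal X\to\mathcal H_0\oplus\mathcal H_1$ with $JQ\mathcal Y=\mathcal H_0$.

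The constant matrices $\Sigma_{\rm HF}$, $A$ (with columns $A_\alpha$) and $B$ are defined by
$$
(\Sigma_{\rm HF})_{\alpha\beta}=U\langle\{f_\alpha,[W,f_\beta^\dagger]\}\rangle,\qquad A_\alpha=JQ\mathcal Lf_\alpha^\dagger,\qquad(\mathcal L_0+B)Ja=JQ\mathcal La\quad(a\in Q\mathcal Y).\tag{4}
$$
The last equation fixes the blocks $B_{00}$ and $B_{10}$, and $B_{00}$ is Hermitian by (3). We set $B_{01}=B_{10}^\dagger$ and all other blocks to zero. Let $\Pi$ be the projector on $\mathcal H_1\oplus\mathcal H_2$, and put $B_\lambda=B+\lambda\Pi$. Our ansatz is
$$
\boxed{\ \Sigma(z)=\Sigma_{\rm HF}+A^\dagger F(z)\,[1-B_\lambda F(z)]^{-1}A\ },\qquad G=(z-\epsilon-\Delta-\Sigma)^{-1}.\tag{5}
$$
The real number $\lambda$ will be fixed by the Friedel sum rule.

**Causality and high frequencies.** Equation (5) is the same as
$$
\Sigma=\Sigma_{\rm HF}+A^\dagger(z-\mathcal L_0-B_\lambda)^{-1}A .
$$
Likewise, $G$ is the impurity block of the resolvent of the self-adjoint operator
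$$
\hat{\mathcal L}=\begin{pmatrix}h_{\rm HF}&A^\dagger\\A&\mathcal L_0+B_\lambda\end{pmatrix}\quad\text{on }\mathcal V\oplus\mathcal H,
$$
where $h_{\rm HF}$ is $h$ with impurity level $\epsilon+\Sigma_{\rm HF}$. Thus $\Sigma$ and $G$ are causal for all parameters.

Extend $J$ by the identity on $\mathcal V$. The key property of the construction is
$$
\hat{\mathcal L}Ja=J\mathcal La\qquad(a\in\mathcal Y).\tag{6}
$$
For $a\in\mathcal V$ this is the definition of $\Sigma_{\rm HF}$ and $A$. For $a\in Q\mathcal Y$, the component in $\mathcal H$ follows from (4) and $\Pi Ja=0$. The component along $\ell\in\mathcal V$ follows from $(\ell|\mathcal La)=(Q\mathcal L\ell|a)$, which is (3).

Each commutator with $H$ reaches one more layer, so $\mathcal L^jf^\dagger\in\mathcal Y$ for $j\le L+1$. By (6), the moments $M_m$ of the spectral function of $G$ are
$$
(M_{i+j})_{\alpha\beta}=(\mathcal L^if_\alpha^\dagger|\mathcal L^jf_\beta^\dagger),\qquad0\le i,j\le L+2.\tag{7}
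$$
These are the exact sum rules for $M_0,\dots,M_{2L+4}$, with the averages taken in the variational state. Level zero already obeys five, compared with three in Ref. [3] and four in Ref. [4].

**Atomic limit.** For $l\le L$, let $H^{(l)}$ be $H$ restricted to layers $0,\dots,l$. Put
$$
a_l(t)=e^{-iH^{(l)}t}f_\beta^\dagger e^{iH^{(l)}t},\qquad r_l(t)=\|[T_l,a_l(t)]\|.
$$
By (6), $i\partial_tJa_l=\hat{\mathcal L}Ja_l-J[T_l,a_l]$. Duhamel's formula and $(a|a)\le2\|a\|^2$ give, for the retarded function at $t>0$,
$$
\big|G_{\alpha\beta}(t)+i\langle\{f_\alpha,a_l(t)\}\rangle\big|\le\sqrt2\int_0^tr_l(s)\,ds.\tag{8}
$$
For $l=0$ the evolution is atomic and $r_0\le2v$.

We must also show that the atom is in the right state. The bath Hamiltonian $H_b=H^0-f^\dagger\tilde\epsilon f-T_0$ commutes with $\mathcal A_0$. Let $e_b$, $\tilde e$ and $e_{\rm at}$ be the bottoms of the spectra of $H_b$, $f^\dagger\tilde\epsilon f$ and $H_{\rm at}$.

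The average of $T_0$ vanishes at fixed impurity charge, so product states give $0\le\tilde e+e_b$. Also $0=\langle H^0\rangle_0\ge\tilde e+\langle H_b\rangle_0-v$. Together these give $\langle H_b\rangle_0\le e_b+v$.

Now apply the operators $|g\rangle\langle s|$ to $\Psi_0$, where $g$ is an atomic ground state of definite charge and $s$ runs over an impurity basis. The resulting mixture lies in $\mathcal T$ and has energy $e_{\rm at}+\langle H_b\rangle_0$. The variational principle yields
$$
\langle H_{\rm at}\rangle+e_b-v\le\langle H\rangle\le e_{\rm at}+e_b+v .
$$

If $E_g$ is the gap above the atomic ground multiplet, the weight outside that multiplet is therefore $p\le2v/E_g$. Projecting the impurity density matrix on the multiplet and normalizing changes it by at most $2\sqrt p$ in trace norm. Hence
$$
|G_{\alpha\beta}(t)-G^{\rm at}_{\alpha\beta}(t)|\le3vt+6\sqrt{v/E_g},\tag{9}
$$
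where $G^{\rm at}$ is the exact atomic Green function in a state supported on the ground multiplet. If the multiplet is irreducible under the symmetries of $H$ and $H^0$, that state is the uniform mixture. The bound holds for any multiplet structure, any $\tilde\epsilon$ and any $\lambda$.

**Friedel sum rule.** With $\Gamma=\Gamma(0)$, the scattering matrix at the Fermi level and the displaced charge are
$$
S=1-2i\Gamma^{1/2}G(i0)\Gamma^{1/2},\qquad N_{\rm imp}=\frac N2+\frac1\pi{\rm Re}\int_0^\infty dy\,{\rm Tr}\big[G(1-\Delta')\big](iy).
$$
The sum rule [18] reads
$$
\det S=e^{2\pi iN_{\rm imp}}.\tag{10}
$$

We show that $S$ is unitary and that (10) always has a solution on the circle $\lambda\in\mathbb R\cup\{\infty\}$. At $\lambda=\infty$ all quantities are defined as limits. Our bounds survive there, and only the highest moment in (7) can be lost. The idea is that $\det S$ winds around the origin as $\lambda$ traverses the circle, while $N_{\rm imp}$ returns to its initial value.

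Put $g^{-1}=z-\epsilon-\Delta-\Sigma_{\rm HF}$. The vector $\varphi=Gj$ is obtained by solving
$$
g^{-1}\varphi-A^\dagger u=j,\qquad x=A\varphi+B_\lambda u,\qquad u=Fx\tag{11}
$$
for $(\varphi,x)$. Take $z=i0$ and allow complex $\lambda$. Since $F(0)$ and $B$ are Hermitian,
$$
{\rm Im}\,\varphi^\dagger j=\varphi^\dagger\Gamma\varphi-({\rm Im}\,\lambda)\,u^\dagger\Pi u.\tag{12}
$$

*Step 1: if $\psi\in\mathcal Y$ and $\mathcal L\psi\in\mathcal V$, then $\psi\in\mathcal V$.* Write $\psi$ as a linear operator plus $a\in\mathcal A_l$. Then $[T_l,a]\in\mathcal A_l+\mathcal V$, while
$$
[T_l,a]=c_{l+1}^\dagger V_l\{c_l,a\}-\{c_l^\dagger,a\}V_l^\dagger c_{l+1}.
$$
As $V_l$ is invertible, the $\{c_l,a\}$ are numbers and the $\{c_l^\dagger,a\}$ vanish. After subtracting a linear term, $a$ anticommutes with all of layer $l$, and so lies in $\mathcal A_{l-1}$. Descending through $l=0$ leaves an odd operator that is a number, hence zero.

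*Step 2: a solution of (11) with $\Pi u=0$ has $x=0$ and $A\varphi=0$.* Here $u\in\mathcal H_0$ and $x\in\mathcal H_0\oplus\mathcal H_1$. For $w\in\mathcal H_0\oplus\mathcal H_1$ we have $\mathcal L_0w\in\mathcal E$, so
$$
(w|x)_0=\big((\bar z-\mathcal L_0)w\,\big|\,F(z)x\big)_0.
$$
Letting $z\to i0$ gives $x=-\mathcal L_0u$, and thus $A\varphi+(\mathcal L_0+B)u=0$. By (4), this says $Q\mathcal L\psi=0$ for $\psi=\sum_\alpha\varphi_\alpha f^\dagger_\alpha+J^{-1}u$. Step 1 gives $u=0$, and the claim follows.

*Step 3: $\det S$ winds.* For ${\rm Im}\,\lambda<0$ and $j=0$, Eq. (12) forces $\varphi=0$ and $\Pi u=0$, so $x=0$. System (11) is therefore invertible in the lower half plane, and $S(\lambda)$ is rational. With $j=\Gamma^{1/2}e$, Eq. (12) becomes
$$
\|Se\|^2=\|e\|^2+4({\rm Im}\,\lambda)\,u^\dagger\Pi u.
$$
So $S$ is a contraction in the lower half plane and is unitary on the real axis. Its determinant is a finite Blaschke product, which has nonzero winding number unless it is constant.

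Suppose it is constant. Then $S$ is unitary in the half plane too, and $\Pi u=0$ for every $j$. Step 2 gives $Agj=0$ for every $j$, so $A=0$. In that case $\Sigma$ is static, and (10) is the sum rule of a free model and holds for every $\lambda$.

*Step 4: singular points are harmless.* System (11) may be singular at finitely many real values $\lambda_*$. By (12) its null vectors have the form $(0,x)$, and the $(0,u^\dagger)$ are its left null vectors. Move to $z=iy$ and a nearby real $\lambda$, and put $r=y+|\lambda-\lambda_*|$.

The change of the system acting on a left or right null vector does not involve $\Delta$, and is $O(r)$. Between null vectors it equals
$$
-iy\,x^\dagger F'(0)x-(\lambda-\lambda_*)\,u^\dagger\Pi u+o(r).
$$
Both quadratic forms are definite, the second by Step 2. The inverse of this block is thus $O(1/r)$, and eliminating it changes $G$ by $O(r)$. Hence $G(i0)$ exists at $\lambda_*$ and agrees with its limit in $\lambda$.

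*Step 5: $N_{\rm imp}$ is continuous on the circle.* For $y>0$, $G(iy)$ is a bounded rational function of real $\lambda$. Causality and $\Gamma>0$ give $\|G(iy)\|\le C/(1+y)$. Moreover $G-g=O(y^{-3})$ at large $y$, uniformly in $\lambda$, and $\Delta'(iy)=O(y^{\gamma-1})$ at small $y$. Dominated convergence applies.

For $A\ne0$, the map $\lambda\mapsto e^{-2\pi iN_{\rm imp}}\det S$ thus has nonzero degree and takes the value 1. This proves that (10) is solvable. If several groups of orbitals have separately conserved particle numbers, as the two spin directions may, the matrices split into blocks. Each group then gets its own $\lambda$, and the proof gives one sum rule per group.

Unless $\det[1-B_\lambda F(0)]=0$, Eq. (5) also gives the Fermi liquid law ${\rm Im}\,\Sigma(\omega)=O(\omega^2)$. Integrating $\partial_z\ln\det G^{-1}$ along the imaginary axis then shows that (10) is equivalent to
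$$
I:=\frac1\pi{\rm Re}\int_0^\infty dy\,{\rm Tr}\,[G\Sigma'](iy)\in\mathbb Z.\tag{13}
$$

**Weak coupling.** Choose for $\tilde\epsilon$ a self-consistent Hartree–Fock level. One exists by Brouwer's theorem, because the free occupations depend continuously on $\tilde\epsilon$. Up to a constant, $H=H^0+U\,{:}W{:}$, normal ordered with respect to $\Psi_0$.

In the finite dimensional space $\mathcal T$, the ground state $\Psi_0$ of the compressed $H^0$ has a gap that stays positive as $U\to0$. Its first order correction contains exactly four excitations. Thus one-body averages change by $O(U^2)$, and all others by $O(U)$. It follows that
$$
B=O(U),\qquad A=UA^{(1)}+O(U^2),\qquad A^{(1)}_\alpha=Q_0[W,f_\alpha^\dagger].
$$
By Wick's theorem, $U^2A^{(1)\dagger}FA^{(1)}$ is the complete second order diagram $\Sigma^{(2)}[G_0]$, including exchange. Uniformly on the imaginary axis, and at any fixed distance from the real axis,
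$$
\Sigma=\Sigma_{\rm HF}[G_0]+\Sigma^{(2)}[G_0]+\lambda U^2A^{(1)\dagger}F\Pi FA^{(1)}+O(|U|^3+\lambda^2U^2).\tag{14}
$$
The scheme is therefore exact through order $U^2$ if $\lambda=O(U)$. We now show that (10) has such a root.

The contribution of $G_0$ and $\Sigma^{(2)}$ to (13) is proportional to $\int d\tau\,\tau\,{\rm Tr}\,G_0(-\tau)\Sigma^{(2)}(\tau)$. It vanishes because the trace is the second order vacuum diagram, which is even in $\tau$. The same holds for each conserved group, whose lines run equally often in the two directions.

The derivative of the remainder in (14) obeys the same bound with an extra factor $(1+y^2)^{-1}$, and $G=G_0+O(U^2)$. Therefore
$$
I=c(\Pi)\,\lambda U^2+O(|U|^3+\lambda^2U^2),\qquad c(\Pi)=\frac1\pi{\rm Re}\int_0^\infty dy\,{\rm Tr}\,G_0\,\partial_z\big[A^{(1)\dagger}F\Pi FA^{(1)}\big].
$$
If $c(\Pi)\ne0$ at $U=0$, then $I$ changes sign within $|\lambda|\le C|U|$, as required.

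An accidental zero of $c(\Pi)$ can always be removed. Let $\chi_s$ be the spectral projector of $\mathcal L_0$ on $[s,2s]$, and let $Z$ be the part of $\chi_sA^{(1)}$ orthogonal to $\mathcal H_0$. Add the columns of $Z$ to $\mathcal E$, and add $ZZ^\dagger$ to $\Pi$. All preceding arguments remain valid. They use only the behavior of $F$ near zero and the fact that $\Pi\ge0$ has kernel $\mathcal H_0$ in $\mathcal E$.

Since $c$ is linear, it suffices to show $c(ZZ^\dagger)>0$ for small $s$. Let $\sigma$ be the spectral density of $\Sigma^{(2)}/U^2$. Because $\rho_0(0)>0$ and $W\ne0$, the trace of $\sigma(\omega)$ lies between two positive multiples of $\omega^2$ near zero. The part of $\chi_sA^{(1)}$ in $\mathcal H_0$ is $O(s^3)$. Hence, at $z=iy$,
$$
A^{(1)\dagger}FZ=m(z)+O\!\left(\frac{s^3}{1+y}\right),\qquad m(z)=\int_s^{2s}\frac{\sigma(\omega)\,d\omega}{z-\omega},
$$
with the same error for the derivative and for $Z^\dagger FA^{(1)}$. Here $m=O(s^3/(s+y))$ and $m'=O(s^3/(s+y)^2)$.

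The error terms contribute $O(s^5)$ to $c$, and replacing $G_0(iy)$ by $G_0(i0)$ costs $O(s^{4+\gamma})$. What remains is a total derivative:
$$
c(ZZ^\dagger)={\rm Tr}\,[\rho_0(0)\,m(0)^2]+O(s^{4+\gamma}).
$$
The first term exceeds a positive multiple of $s^4$, which completes the proof.

## III. Application to the Hubbard model and accuracy

**Single band.** Take $W=n_\uparrow n_\downarrow$, a paramagnetic reference, $V_0=V>0$ and $L=0$. The static problem has 16 states. For spin up, $Q\mathcal Y$ is spanned by $a=(n_\downarrow-n)f_\uparrow^\dagger$, where $n=\langle n_\downarrow\rangle$ and $(a|a)=n(1-n)$. Writing $c=c_1$, we find
$$
Q\mathcal La=[\epsilon+(1-n)U]\,a+Vd,\qquad d=(n_\downarrow-n)c_\uparrow^\dagger+(c_\downarrow^\dagger f_\downarrow-f_\downarrow^\dagger c_\downarrow)f_\uparrow^\dagger.
$$
The anticommutation relations and spin symmetry give
$$
(a|d)=\langle c_\downarrow^\dagger f_\downarrow(2n_\uparrow-1)\rangle=:n(1-n)\,\xi,\qquad(d|d)=n(1-n)+\frac{\langle T_0^2\rangle}{2V^2}.
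$$

Let $n_0$ be the occupation in $\Psi_0$, and expand the usual second order diagram as
$$
\frac{\Sigma^{(2)}(z)}{U^2n_0(1-n_0)}=\cfrac1{z-\alpha_0-\cfrac{\beta_1^2}{z-\alpha_1-\cfrac{\beta_2^2}{z-\alpha_2-R(z)}}}.
$$
Then (5) becomes
$$
\Sigma(z)=Un+\cfrac{U^2n(1-n)}{z-k-\cfrac{b^2}{z-\alpha_1-\lambda-\cfrac{\beta_2^2}{z-\alpha_2-\lambda-R(z)}}},\tag{15}
$$
$$
k=\epsilon+(1-n)U+V\xi,\qquad b^2=V^2(1-\xi^2)+\frac{\langle T_0^2\rangle}{2n(1-n)}.
$$
The work is essentially that of ordinary IPT. The formula of Ref. [3] results from the replacements $\lambda\to0$, $b\to\beta_1$ and $V\xi\to\alpha_0-\tilde\epsilon$. The term $V\xi$ is the band shift of Ref. [4], and $b^2$ carries the additional sum rule.

On the Bethe lattice one iterates $\Delta=t_*^2G$ with $\epsilon=-\mu$. As long as $\det[1-B_\lambda F(0)]\ne0$, each step returns a hybridization that satisfies our assumptions.

At a metallic fixed point with regular $\Sigma$, the integral $I$ per spin is the density minus the fraction of band states below $\mu-\Sigma(0)$. This difference has modulus less than one, so (13) forces $I=0$. Such a fixed point obeys Luttinger's theorem exactly.

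**Error in the dynamics.** We return to general $N$, $W$ and $L$. Let $\mathcal G_{\alpha\beta}(t)=-i\langle\{f_\alpha,e^{-iHt}f_\beta^\dagger e^{iHt}\}\rangle$ be the Green function of the variational state under the exact time evolution. We use an estimate of Lieb–Robinson type [19].

The operator $a_{l-1}$ commutes with $T_l$, and Duhamel's formula gives $\|a_l-a_{l-1}\|\le\int_0^tr_{l-1}$. Hence $r_l\le2ND\int_0^tr_{l-1}$, and so $r_L\le2v(2NDt)^L/L!$. The exact evolution of $f_\beta^\dagger$ likewise differs from $a_L$ by at most $\int_0^tr_L$. Together with (8),
$$
|G_{\alpha\beta}(t)-\mathcal G_{\alpha\beta}(t)|\le6vt\,\frac{(2NDt)^L}{(L+1)!}.\tag{16}
$$
This bound is independent of the interaction, the filling, $\tilde\epsilon$ and $\lambda$.

**Error in the state.** We use the IMS localization argument in Fock space [20]. The operator $H^0$ is the second quantization of $|h|$. Tridiagonalize $|h|$ in blocks, starting from the modes $P_\pm f$. This gives shells $j=0,1,\dots$ of $2N$ modes $b_j$ each. The perturbation $H-H^0$ acts on shell 0, and $\mathcal T$ is the Fock space of shells $0,\dots,L$. Since $0\le|h|\le\|h\|$, each off-diagonal block has norm at most $\|h\|/2$. The hopping term between adjacent shells thus has norm at most $N\|h\|$.

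Take any state of definite parity with finitely many excitations, and add an empty copy $b_j'$ of all shells. Rotate
$$
b_j\to\cos\theta_j\,b_j+\sin\theta_j\,b_j',\qquad\theta_j=\theta\min(j,L+1),\qquad\theta=\frac{\pi}{2(L+1)},
$$
and trace out the copy. The resulting state is supported in $\mathcal T$ and is unchanged on shell 0.

Consider the sum of the averages of $H^0$ in the system and in the copy. Each diagonal term keeps its original value, and each hopping term is multiplied by $\cos(\theta_{j+1}-\theta_j)$. Only $L+1$ hopping terms change, and the energy of the copy is nonnegative. The energy of the system therefore rises by at most $(L+1)(1-\cos\theta)N\|h\|$. Taking the infimum over initial states gives
$$
0\le\langle H\rangle-\inf{\rm spec}\,H\le\frac{\pi^2N\|h\|}{8(L+1)}.\tag{17}
$$
For a fixed reference model, this bound too is independent of $U$, $W$ and $\epsilon$. No gap is required.

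**Convergence.** Let $L\to\infty$ with $\kappa\to0$. By compactness, every subsequence of the variational states has a further subsequence that converges on all local operators. By (2), the limit satisfies $\langle X^\dagger[H,X]\rangle\ge0$ for all local $X$. This is the definition of a ground state of the infinite system [21].

The anticommutator in $\mathcal G(t)$ is a norm limit of local operators. By (16), $G(t)$ therefore tends to the exact Green function of that ground state. The same follows for $G(z)$ and $\Sigma(z)$ at ${\rm Im}\,z>0$, and the spectral functions converge weakly. If the ground state is unique, the whole sequence converges, whichever roots of (10) are chosen.

## IV. Discussion and outlook

The interpolation formula of Ref. [3] extends to arbitrary multiorbital interactions once $A$ and $B$ are taken to be constant matrices in the space of local operators. Equation (5) is causal, contains the full atomic multiplet structure, and reproduces second order perturbation theory. It obeys at least five sum rules when $\lambda$ is finite, and its Friedel condition is solvable at every coupling and filling. Raising $L$ preserves these properties and leads to the exact solution.

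Level zero needs one diagonalization on $2N$ modes, convolutions of free densities, and one scalar root search per conserved group. With $M=N(L+1)$, the dimension of $\mathcal H_0$ is $\binom{2M}{M-1}-M$. At level zero this is 2, 52 and 786 for one, two and three orbitals with spin, before any use of symmetry. The cost grows exponentially with $L$.

We have made no numerical comparison, and the bounds do not determine the accuracy of level zero at intermediate coupling. They also give no rate for the convergence of individual ground state averages. The averages in (7) are variational, and at finite $L$ they need not equal those computed from $G$. The root of (10) need not be unique, and convergence of the lattice iteration is not proved. Natural next steps are a benchmark for three orbitals with Hund's coupling and an extension to positive temperature, where a Gibbs state on $\mathcal T$ still satisfies (3).
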